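\documentclass[aps,prb,preprint]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle_{\mathrm{av}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bG}{\overline{\mathcal{G}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bchi}{\overline{\chi}}
\begin{document}

\title{Non-negative and conserving electrical conductivity of disordered electrons with the exact leading correction to mean field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The coherent-potential approximation describes random alloys causally and in accord with conservation laws, but it has no vertex corrections to the conductivity. When these corrections are added, the conductivity may turn negative and the Ward identity may fail. We construct a self-consistent approximation, closed on $2\times2$ matrices, that is the exact solution of an auxiliary Hamiltonian. Its static and optical conductivities are non-negative at every disorder strength, and it obeys the longitudinal dynamical Ward identity, the $f$-sum rule and the Einstein relation. We prove that it also reproduces the complete leading $1/d$ correction to the conductivity of the $d$-dimensional hypercubic lattice. The error bound holds at any non-zero energy resolution and is independent of the Fermi energy and of the distribution of the potential.
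\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

The residual resistivity of an alloy is caused by elastic scattering of electrons on randomly occupied lattice sites. Its standard model is the Anderson Hamiltonian on a hypercubic lattice of dimension $d\ge2$,
\begin{equation}\label{eq:H}
H=H_0+V,\qquad H_0=A+A^\dagger,\qquad A=t\sum_{\alpha=1}^dS_\alpha,\qquad t=\frac1{\sqrt{2d}}\ .
\end{equation}
Here $S_\alpha$ is the shift by the unit vector $\mathbf e_\alpha$, and the site potentials are bounded, independent and identically distributed. The choice of $t$ fixes the unit of energy. The coherent-potential approximation (CPA)\cite{Elliott74} treats this model non-perturbatively and becomes exact for $d\to\infty$.\cite{Vlaming92} It has a conserving two-particle extension, in which the conductivity is just the Drude bubble.\cite{Velicky69}

The conductivity tensor is isotropic, so we may direct the field along the body diagonal. We put $X=\sum_\alpha x_\alpha$, $v=i[H,X]=i(A^\dagger-A)$ and $R_z=(z-H)^{-1}$, and write $\tr$ for the averaged trace per site. The Kubo conductivity at Fermi energy $E$ and resolution $\eta>0$ is
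\begin{equation}\label{eq:Kubo}
\sigma=\frac{e^2}{2\pi d}\,\Re\left[\Pi(z,\bar z)-\Pi(z,z)\right],\qquad
\Pi(z,w)=\tr\left[vR_zvR_w\right],
\end{equation}
with $z=E+i\eta$. The Drude term is of order $d^{-1}$ and the leading vertex correction is of order $d^{-2}$.

A vertex correction that is simply added to the Drude term can make the sum negative. Jani\v s and Vollhardt\cite{Janis01} therefore resummed it in a Bethe-Salpeter equation. They kept the CPA self-energy and noted that their conductivity is for this reason not exact at order $d^{-2}$, and that the Ward identity holds only asymptotically. Pokorn\'y and Jani\v s\cite{Pokorny12} resummed the maximally crossed diagrams of Ref.~\onlinecite{Janis10} with the true Brillouin zone. Their formula is subject to a stability condition, needs a rescaled vertex to recover the diffusion pole, and violates the Einstein relation. Its sign is not guaranteed either, as we show in Sec.~\ref{sec:Results}. Later work developed a dual-fermion expansion around the CPA\cite{Terletska13} and a method of restoring the Ward identity in diagrammatic approximations.\cite{Janis16} To our knowledge neither comes with a proof that the conductivity is non-negative.

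A similar conflict is known for one-particle functions. Schemes that sum the scatterings on all pairs of neighbors contain the $1/d$ correction, but they are not causal.\cite{Nickel73,Schiller95,Biroli04} The molecular CPA\cite{Ducastelle74} and the traveling-cluster\cite{Mills78} and dynamical cluster\cite{Jarrell01} approximations are causal, but they are not constructed to reproduce this correction with a cluster of fixed size.

This paper shows that a two-site problem suffices to meet all these demands. We derive a conductivity $\widetilde\sigma$, Eq.~\eqref{eq:final}, from a causal and conserving theory. It is non-negative for every $d$, $E$, $\eta$ and every distribution of the potential. We prove that it differs from the exact conductivity by
\begin{equation}\label{eq:main}
|\sigma-\widetilde\sigma|\le Ce^2\eta^{-20}d^{-5/2},\qquad 0<\eta\le1\ .
\end{equation}
Here and below $C$ denotes purely numerical constants. The whole term of order $d^{-2}$, from both the vertex and the self-energy, is thus reproduced.

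Several ingredients are borrowed. Wegner\cite{Wegner79} and Neu and Speicher\cite{Neu95} realized the CPA as the exact solution of a model with non-commuting potentials. Our self-consistency equation has the form of the molecular CPA. The diagonal field is common in non-equilibrium mean-field theory,\cite{Turkowski05} and weighted momentum averages in cluster theories were considered in Ref.~\onlinecite{Hettler00}. The remainder estimate adapts the polynomial method of Chen, Garza-Vargas, Tropp and van Handel\cite{Chen24} from random matrices. The new element is a sign bias in the hopping, by which one partner site represents all $2d$ neighbors with the correct weight.

\section{Electrical conductivity from a two-layer Bethe-Salpeter equation}
\label{sec:Scheme}

\subsection{Auxiliary Hamiltonian}

The planes of constant $X$ divide the lattice into layers, and $A$ moves an electron to the next layer. In momentum space $A$ has the modulus $\rho=t|\sum_\alpha e^{ik_\alpha}|$. We denote band averages by angular brackets. Counting closed walks gives
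\begin{equation}\label{eq:moments}
\tr\left[A^jA^{\dagger l}\right]=\delta_{jl}\langle\rho^{2l}\rangle,\qquad
\langle\rho^{2l}\rangle\le2^{-l}\,l!\ ,
\end{equation}
and hence $\langle e^{\rho^2}\rangle\le2$. The sign of the interlayer hopping is irrelevant in the clean system, since the gauge transformation $(-1)^X$ reverses it. We use this freedom to define a random amplitude $b$. We draw $\mathbf k$ uniformly from the Brillouin zone and set
\begin{equation}\label{eq:bias}
b=\pm\rho\quad\text{with probability}\quad\frac{1\pm\min(1,2\tau\rho)}2\ ,\qquad\tau=(2d)^{-1/4}\ .
\end{equation}
For large $d$ the mean of $b$ is $\tau$. Pair scattering first appears in the fourth power of the hopping, and $\tau^4=2d\,t^4$. This is the reason for our choice of $\tau$.

We group the layers into dimers $(2m,2m+1)$. Let $\mathcal A_m$ be the algebra of bounded functions of two independent copies $V_{2m},V_{2m+1}$ of the site potential, and let $\mathcal B$ be the algebra of bounded functions of $b$. We take the free product of all these algebras.\cite{Nica06} It carries a positive, cyclic expectation $\varphi$ that agrees with the ordinary average on each factor. Moreover, $\varphi$ vanishes on every reduced word, that is, on every product of zero-mean elements in which neighbors belong to different algebras. One may picture large matrices, with each algebra diagonal in its own randomly rotated basis.

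With $S$ the shift of the layer index $n$, the auxiliary model is
\begin{equation}\label{eq:Haux}
\widetilde H=b\,(S+S^\dagger)+\sum_nV_n|n\rangle\langle n|\ ,\qquad
\tr O=\frac12\sum_{n=0,1}\varphi(O_{nn})\ .
\end{equation}
In this model $A=bS$, $X=\sum_nn|n\rangle\langle n|$, and again $v=i[\widetilde H,X]=i(A^\dagger-A)$. The operator $\widetilde H$ is bounded and self-adjoint. The trace is positive, and it is cyclic because $\varphi$ is cyclic and invariant under $m\to m+1$. Equation~\eqref{eq:moments} holds unchanged, so the joint distribution of band energy and velocity is exactly that of the $d$-dimensional lattice. We define $\widetilde\Pi$ and $\widetilde\sigma$ by Eq.~\eqref{eq:Kubo} with $\widetilde H$ in place of $H$. No further approximation will be made.

\subsection{Solution of the auxiliary model}

In the dimer basis, with Bloch momentum $p$, the hopping and the velocity are
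\begin{equation}
\hat\epsilon=b\begin{pmatrix}0&1+e^{-ip}\\1+e^{ip}&0\end{pmatrix},\qquad
\hat v=ib\begin{pmatrix}0&1-e^{-ip}\\e^{ip}-1&0\end{pmatrix}.
\end{equation}
Band averages now run over $b$ and $p$. We introduce a $2\times2$ self-energy $\Sigma(z)$ and the matrices
\begin{equation}\label{eq:defs}
\cG=(z-\hat\epsilon-\Sigma)^{-1},\qquad G=\langle\cG\rangle,\qquad\bG=\cG-G,\qquad T=(1-UG)^{-1}U,
\end{equation}
where $U=\hat V-\Sigma$ and $\hat V=\operatorname{diag}(V_0,V_1)$. The self-consistency condition $\av T=0$ can be written as
\begin{equation}\label{eq:SC}
\Sigma=\Omega-\av{(\Omega-\hat V)^{-1}}^{-1},\qquad\Omega=G^{-1}+\Sigma\ .
\end{equation}
These are the subordination equations for the matrix-valued free convolution of $\hat\epsilon$ and $\hat V$. By Theorem~2.2 of Ref.~\onlinecite{Belinschi17}, for $\Im z>0$ they have exactly one solution with $\Im\Sigma\le0$. This solution is analytic in $z$, satisfies $\Im\Omega\ge\Im z$, and is the limit of the iteration of Eq.~\eqref{eq:SC} from any starting point with $\Im\Sigma\le0$. Uniqueness implies that $\Sigma$ commutes with the matrix $M$ that exchanges the two layers, so there are only two unknown functions. In the lower half-plane $\Sigma(\bar z)=\Sigma(z)^\dagger$.

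We extend $G$ and $T$ to block-diagonal operators on the chain of dimers. For large $|\Im z|$ the resolvent has the convergent expansion
\begin{equation}\label{eq:MS}
R=\cG+\cG\cT\cG,\qquad\cT=\sum_{n\ge1}\cT^{(n)},\qquad\cT^{(n)}=T(\bG T)^{n-1}\ .
\end{equation}
Let $\mathcal E$ be the $\varphi$-preserving conditional expectation onto $\mathcal B$. It annihilates every reduced word that contains a letter from some $\mathcal A_m$. The entries of $T$ have zero mean. An entry of $\bG$ either connects different dimers or is a zero-mean element of $\mathcal B$. All entries of $\cT^{(n)}$ are therefore sums of reduced words. Hence $\mathcal E\cT^{(n)}=0$ and $\mathcal ER=\cG$.

Next consider $\mathcal E[\cT^{(n)}_zY\cT^{(n')}_w]$ for a matrix function $Y(b,p)$. The part $Y-\langle Y\rangle$ produces only reduced words. So does the deviation of the central product $T_z\langle Y\rangle T_w$ from its average. What remains is an expression of the same form with $n$ and $n'$ lowered by one, and it vanishes if only one of the two chains is exhausted. By induction the result is $\delta_{nn'}(\gamma\bchi)^{n-1}\gamma\langle Y\rangle$, where $\gamma$ and $\bchi$ are the linear maps
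\begin{equation}\label{eq:maps}
\gamma Z=\av{T_zZT_w},\qquad\bchi Z=\langle\bG_zZ\bG_w\rangle
\end{equation}
on $2\times2$ matrices. With $J_{zw}=\langle\cG_z\hat v\cG_w\rangle$ and $\Tr$ the matrix trace we obtain
\begin{equation}\label{eq:Pi}
2\widetilde\Pi(z,w)=\left\langle\Tr\left[\hat v\cG_z\hat v\cG_w\right]\right\rangle
+\Tr\left[J_{wz}\,(1-\gamma\bchi)^{-1}\gamma J_{zw}\right].
\end{equation}
The reflection $p\to-p$ and the exchange $V_0\leftrightarrow V_1$ show that $MJM=-J$ and that $\gamma$ and $\bchi$ commute with $Z\mapsto MZM$. The inverse in Eq.~\eqref{eq:Pi} is thus needed only on the two-dimensional space of odd matrices.

To extend Eq.~\eqref{eq:Pi} to all non-real energies we use $T=(1+TG)U$, which gives
\[
\Im T=T(\Im G)T^\dagger-(1+TG)(\Im\Sigma)(1+TG)^\dagger\ .
\]
We take $w=\bar z$, put $Y_0=\eta-\Im\Sigma>0$, insert $\Im G=-\langle\cG Y_0\cG^\dagger\rangle$ and average. The result is
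\begin{equation}\label{eq:optical}
(1-\gamma\bchi)Y_0=\eta\left[1+\gamma(GG^\dagger)\right].
\end{equation}
The map $\gamma\bchi$ preserves positivity and strictly lowers $Y_0$, so its spectral radius is less than one. The same holds for $\Im z<0$. For general $z,w$ each power of $\gamma\bchi$ is an average of maps $Z\mapsto L_zZL_{\bar w}^\dagger$, with $L$ a product of matrices $T$ and $\bG$. The Cauchy-Schwarz inequality then shows that the radius is again less than one. Both sides of Eq.~\eqref{eq:Pi} are therefore analytic, and equal, for all non-real $z$ and $w$.

\subsection{Non-negativity and the limit to real energies}

Cyclicity of the trace, together with $[X,R]=iRvR$ and $[X,v]=-iH_0$, yields
\begin{equation}\label{eq:gauge}
\widetilde\Pi(z,z)=\tr\left[H_0R_z\right]=\tfrac12\left\langle\Tr\left[\hat\epsilon\,\cG_z\right]\right\rangle .
\end{equation}
Let the superscripts $R$ and $A$ refer to $z$ and $\bar z$. Equations~\eqref{eq:Kubo}, \eqref{eq:Pi} and \eqref{eq:gauge} give the conductivity with vertex corrections,
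\begin{equation}\label{eq:final}
\widetilde\sigma=\frac{e^2}{4\pi d}\Big\{\left\langle\Tr\left[\hat v\cG^R\hat v\cG^A\right]\right\rangle
-\Re\left\langle\Tr\left[\hat\epsilon\,\cG^R\right]\right\rangle
+\Tr\left[J^{AR}(1-\gamma\bchi)^{-1}\gamma J^{RA}\right]\Big\}\ .
\end{equation}
By construction this equals $(e^2/\pi d)\tr[(Q^{1/2}vQ^{1/2})^2]$ with $Q=-\Im R_z\ge0$. Consequently $\widetilde\sigma\ge0$, with no condition on the disorder.

The argument extends to all frequencies and temperatures. If $\mathcal P_I$ are the spectral projections of $\widetilde H$, then $\mu(I\times I')=\tr[v\mathcal P_Iv\mathcal P_{I'}]$ is a positive measure with double Cauchy transform $\widetilde\Pi$. Since the Fermi function $f$ decreases,
\begin{equation}\label{eq:ac}
\Re\widetilde\sigma(\omega)=\frac{\pi e^2}d\int\mu(dE,dE')\,\frac{f(E)-f(E')}{E'-E}\,\delta(\omega-E'+E)\ge0\ .
\end{equation}

Equation~\eqref{eq:final} can be evaluated directly at $\eta=0$ wherever $\Sigma(E+i0)$ exists and has a negative definite imaginary part. To prove this we first show that $\bchi$ maps non-zero positive semidefinite matrices to positive definite ones. Otherwise $u^\dagger\cG u'$ would be constant for some non-zero vectors $u,u'$. It is rational in $b$, the values of $b$ fill an interval, and it decays for $b\to\infty$ at $p\ne\pi$. The constant would thus be zero. The Fourier components in $p$ of its numerator then give $\bar u_1u_2'=\bar u_2u_1'=u^\dagger u'=0$, which is impossible.

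It follows that $\Im\Omega=G^{-1}(\bchi Y_0)(G^\dagger)^{-1}>0$ at $\eta=0$, so that $T$ stays bounded. Equation~\eqref{eq:optical} becomes $\gamma\bchi Y_0=Y_0$. Hence $\gamma$ preserves positive definiteness, and $\gamma\bchi$ shares the property just proved for $\bchi$. For a Hermitian fixed point $Z$ of $\gamma\bchi$, take the least $c$ with $cY_0-Z\ge0$. This matrix is a singular fixed point, so it is zero. All fixed points are therefore multiples of the even matrix $Y_0$, and $1-\gamma\bchi$ is invertible on odd matrices. The limit of Eq.~\eqref{eq:final} is finite and non-negative.

\section{Expansion in high spatial dimensions}
\label{sec:Expansion}

We now compare the auxiliary model with the lattice. Consider the trace of any product of bounded functions of $V$ and polynomials in $A,A^\dagger$. We repeatedly split each factor into its mean and a centered part, and merge neighbors of the same kind. The trace becomes a constant plus a finite linear combination of the words
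\begin{equation}\label{eq:word}
W=\tr\left[a_1P_1a_2P_2\cdots a_mP_m\right],\qquad\av{a_j}=0,\quad\tr P_j=0,
\end{equation}
where $a_j$ is a function of $V$ and $P_j$ a polynomial. By Eq.~\eqref{eq:moments} the constant and the coefficients are the same in both models, and they are bounded in $d$. We define $p_j^+=2\tr[P_jA^\dagger]$ and $p_j^-=2\tr[P_jA]$, and show that in both models
\begin{equation}\label{eq:defect}
W=\delta_{m4}\,\frac{\tau^4}2\av{a_1a_3}\av{a_2a_4}\sum_\pm p_1^\pm p_2^\mp p_3^\pm p_4^\mp+O(\tau^6)\ .
\end{equation}

\subsection{Leading non-local contribution on the lattice}

On the lattice $W$ is a sum over closed walks with $m$ marked instants, at which the walk visits sites $\mathbf x_1,\dots,\mathbf x_m$. The $P_j$ have no diagonal elements, so we may require $\mathbf x_j\ne\mathbf x_{j+1}$ cyclically. The $a_j$ have zero mean, so each marked site must be marked at least twice. Walks of $2n$ steps that use $k$ Cartesian directions have total weight $O(d^{k-n})$, and each direction is used an even number of times. Up to $O(d^{-2})$ we need only walks in which at most one direction is used four times and all others are used twice.

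Consider a run of consecutive marks that contains two marks at the same site, and in which the site of each inner mark recurs within the run. Choose $\mathbf x_i=\mathbf x_j$ in the run with $j-i>0$ minimal. Then $j>i+1$, and $\mathbf x_{i+1}=\mathbf x_l$ for some $l$ in the run outside $[i,j]$. The marks $i,i+1,j,l$ cut the walk into four arcs with displacements $\mathbf r,-\mathbf r,\mathbf r,-\mathbf r$, where $\mathbf r\ne0$. Some direction is thus used in all four arcs, and three of the arcs lie within the run.

We apply this to the run of all marks. One direction $\alpha$ must be used four times, once in each arc, and $\mathbf r=\pm\mathbf e_\alpha$. The two steps in any other direction then lie in the same arc.

Suppose that an arc contains further marks. The site of such a mark either coincides with an end of the arc, or is displaced in a direction used only by this arc and can recur only there. The marks of the arc, ends included, would form a run of the above kind. One direction would then be used three times in this arc, which is impossible.

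Hence $m=4$ and the marked sites are $\mathbf 0,\mathbf r,\mathbf 0,\mathbf r$. Permutation symmetry of the axes gives $\langle\pm\mathbf e_\alpha|P_j|\mathbf 0\rangle=tp_j^\pm$. Summing over $\mathbf r$ and using $dt^4=\tau^4/2$, we obtain Eq.~\eqref{eq:defect}, here with remainder $O(d^{-2})$.

\subsection{Leading non-local contribution in the auxiliary model}
\label{sec:Aux}

We first replace $\min(1,2\tau\rho)$ by $2\tau\rho$ in Eq.~\eqref{eq:bias}. The probability that $2\tau\rho>1$ is at most $2e^{-1/(4\tau^2)}$. By the Cauchy-Schwarz inequality and Eq.~\eqref{eq:moments}, the moments of order $1\le k\le N$ and their changes obey
\begin{equation}\label{eq:cutoff}
|\varphi(b^k)|\le(CN)^{k/2},\qquad|\delta\varphi(b^k)|\le(CN)^{k/2}e^{-1/(8\tau^2)}\ .
\end{equation}
The replacement thus does not affect any power of $\tau$.

We fix the layers $n_j$ in which the $a_j$ act, and denote by $c_j(b)$ the corresponding entries of $P_j$. We use the formula for mixed moments of free variables (Ref.~\onlinecite{Nica06}, Theorem~14.4),
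\begin{equation}\label{eq:NC}
\varphi(a_1c_1\cdots a_mc_m)=\sum_\pi\kappa_\pi[a_1,\dots,a_m]\,\varphi_{K(\pi)}[c_1,\dots,c_m]\ .
\end{equation}
The sum runs over non-crossing partitions. The factor $\kappa_\pi$ is the product of the free cumulants of the blocks of $\pi$, and $\varphi_{K(\pi)}$ is the product of the moments of the blocks of the Kreweras complement. Mixed cumulants of free variables vanish, so every block of $\pi$ lies in one dimer. No block is a singleton, since $\av{a_j}=0$.

If the cyclic neighbors $a_j$ and $a_{j+1}$ are in the same block, then $c_j$ is a singleton of $K(\pi)$ and contributes $\varphi(c_j)$. For $n_j=n_{j+1}$ this is $\tr P_j=0$. Otherwise the layers are adjacent and $c_j$ is odd in $b$, so that
\begin{equation}\label{eq:link}
\varphi(c_j)=2\tau\langle\rho\,c_j(\rho)\rangle=\tau p_j^\pm\ .
\end{equation}
A block that is a cyclic interval must therefore alternate between the two layers of its dimer. If its length is two or three, its cumulant equals its moment. This moment vanishes, because one of the two independent potentials occurs only once. Each interval block thus has length at least four and supplies at least three factors \eqref{eq:link}.

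A non-crossing partition with more than one block has at least two cyclic interval blocks, and contributes $O(\tau^6)$. The one-block partition requires even $m\ge4$ and is of order $\tau^m$. For $m=4$ its cumulant is $\av{a_1a_3}\av{a_2a_4}$. The average over the two starting layers in Eq.~\eqref{eq:Haux} now gives Eq.~\eqref{eq:defect}.

This derivation also holds when $\tau$ is varied at a fixed distribution of $\rho$. At $\tau=0$ all the words \eqref{eq:word} vanish and the model reduces to the CPA.

\subsection{Bound on the remainder}
\label{sec:Remainder}

Since $\tau^2=t$, the two models agree up to $O(t^3)$ in every finite order of perturbation theory. To make this statement non-perturbative we pass to
\begin{equation}
F(s,s')=\tr\left[ve^{-iHs}ve^{-iHs'}\right],\qquad|F|\le\tr v^2=1,
\end{equation}
and its counterpart $\widetilde F$, which obeys the same bound. Put $u=1+|s|+|s'|$. The Dyson expansion in $H_0$ reads $F=\sum_Nf_N$ with even $N\ge2$. The term $f_N$ is an integral, over domains of total volume at most $u^{N-2}/(N-2)!$, of $2^N$ traces. Each trace has $N$ factors $A$ or $A^\dagger$, separated by unitary functions of $V$. Let $\widetilde f_N$ be the corresponding term of $\widetilde F$, and $f_N^\circ$ its value after the replacement made in Sec.~\ref{sec:Aux}.

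On the lattice each trace is bounded by $\langle\rho^N\rangle$. In the auxiliary model Eq.~\eqref{eq:NC} expresses it through products of moments of $b$ of total order $N$. The coefficients are free cumulants of unitaries and do not depend on $d$. Their moduli sum to at most $C^N$, because both the number of non-crossing partitions and their M\"obius function are bounded by $4^N$. Equations~\eqref{eq:moments} and \eqref{eq:cutoff} then give
\begin{equation}\label{eq:fN}
|f_N|,\,|\widetilde f_N|,\,|f_N^\circ|\le\varepsilon_N,\qquad
|\widetilde f_N-f_N^\circ|\le\varepsilon_Ne^{-1/(8t)},\qquad
\varepsilon_N=\left(\frac{Cu^2}N\right)^{N/2}.
\end{equation}
None of these bounds involves the distribution of $V$.

Both $f_N$ and $f_N^\circ$ are polynomials in $t$ of degree at most $N$. On the lattice, a pattern of steps with $k\le N/2$ directions has weight $t^Nd(d-1)\cdots(d-k+1)$, and $d=1/(2t^2)$. The same counting shows that $\langle\rho^{2l}\rangle$ has degree at most $2l-2$. In $f_N^\circ$ the odd moments of $b$ are $2\tau\langle\rho^{k+1}\rangle$, and they occur in pairs because $N$ is even. By Eq.~\eqref{eq:defect} the polynomial $r_N=f_N-f_N^\circ$ is divisible by $t^3$.

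We now interpolate between integer dimensions, as is done for matrix sizes in Ref.~\onlinecite{Chen24}. Markov's inequality states that a polynomial $r$ of degree at most $n$ obeys $\max|r'|\le(2n^2/a)\max|r|$ on $[0,a]$. Let $a=1/(16n)$, and suppose that $|r|\le K$ at all points $t=(2d)^{-1/2}\le a$ with integer $d$. Every point of $[0,a]$ is within $a^3$ of such a point. Hence $\max|r|\le K+2n^2a^2\max|r|$, so that $\max|r|\le2K$. Repeated use of the inequality gives
\begin{equation}\label{eq:Markov}
|r^{(j)}(t)|\le2K(32n^3)^j,\qquad0\le t\le\frac1{16n}\ .
\end{equation}

Choose an integer $n\le Cu^2$ such that $\varepsilon_N\le2^{-N}$ for $N>n$ and $\sum_N\varepsilon_N\le e^n$. For $t\le1/(16n)$ the difference $F-\widetilde F$ consists of three parts.

The first is $\sum_N(f_N^\circ-\widetilde f_N)$. By Eq.~\eqref{eq:fN} its modulus is at most $e^{-1/(16t)}\le Ct^3$.

The second is $r=\sum_{N\le n}r_N$. The bounds on $F$, $\widetilde F$, the first part and the tails give $|r|\le5$ at all integer dimensions in this range. Taylor's theorem and Eq.~\eqref{eq:Markov} then give $|r|\le Cn^9t^3$.

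The third is $\sum_{N>n}r_N$. Here Eq.~\eqref{eq:Markov} with degree $N$ and $K=2^{1-N}$ gives $|r_N|\le C2^{-N}N^9t^3$ for $t\le1/(16N)$. For larger $t$ the same bound follows from $|r_N|\le K$. The sum is at most $Ct^3$.

For $t>1/(16n)$ we simply use $|F-\widetilde F|\le2\le Cn^3t^3$. In all cases
\begin{equation}\label{eq:time}
|F(s,s')-\widetilde F(s,s')|\le C\,(1+|s|+|s'|)^{18}\,d^{-3/2}\ .
\end{equation}
Laplace transformation in both times yields
\begin{equation}\label{eq:Pi-bound}
|\Pi(z,w)-\widetilde\Pi(z,w)|\le C\eta^{-20}d^{-3/2},\qquad\eta=\min(1,|\Im z|,|\Im w|)\ .
\end{equation}
This proves Eq.~\eqref{eq:main}, and it covers non-zero frequencies as well. The same proof, applied to $\tr e^{-iHs}$, shows that the broadened density of states is also exact through order $1/d$.

\section{Ward identity and diffusion pole}
\label{sec:Ward}

The potential in Eq.~\eqref{eq:Haux} commutes with $X$, so charge is conserved layer by layer. This gives the operator identity
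\begin{equation}\label{eq:Ward}
R_z\left\{(w-z)e^{iqX}+[H_0,e^{iqX}]\right\}R_w=R_ze^{iqX}-e^{iqX}R_w\ .
\end{equation}
Its average is the dynamical Ward identity for the wave vector $\mathbf q=q(1,\dots,1)$ along the field. Our one- and two-particle functions are exact averages for the same Hamiltonian. They therefore satisfy it for all $q$, $z$ and $w$.

The $f$-sum rule follows from Eq.~\eqref{eq:gauge}. At any positive temperature we multiply that equation by $f(z)$ and integrate closely around the spectrum. Comparison with Eq.~\eqref{eq:ac} gives
\begin{equation}
\int_{-\infty}^\infty d\omega\,\Re\widetilde\sigma(\omega)=-\frac{\pi e^2}d\tr\left[H_0f(\widetilde H)\right].
\end{equation}

The electron-hole correlation function is $\Phi(q)=\tr[e^{-iqX}R_ze^{iqX}R_w]$. It is even in $q$ by reflection symmetry. From Eq.~\eqref{eq:Ward} and $[X,R]=iRvR$ we find
\begin{align}
\Phi(0)&=\frac{\tr R_z-\tr R_w}{w-z}\ ,\\
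-\Phi''(0)&=\tr\left[vR_zR_wvR_zR_w\right]
=\frac{\widetilde\Pi(z,z)+\widetilde\Pi(w,w)-2\widetilde\Pi(z,w)}{(z-w)^2}\ .
\end{align}
We set $w=\bar z$ and $\omega=z-w=2i\eta$, and denote the density of states by $n_F=-\pi^{-1}\Im\tr R_z$. With $\mathbf q^2=dq^2$ the two relations combine to
\begin{equation}\label{eq:Einstein}
\Phi(q)=\frac{2\pi n_F}{-i\omega+D\mathbf q^2+O(q^4)}\ ,\qquad\widetilde\sigma=e^2n_FD\ .
\end{equation}
The diffusion pole has its full weight and the Einstein relation holds at every $\eta$. No vertex has to be rescaled.

\section{Results}
\label{sec:Results}

We first evaluate the correction that the two models share. We keep the distribution of $\rho$ fixed and regard $\tau^2$ as an independent variable. Then $f_N^\circ$ is a polynomial in $\tau^2$ without a linear term, and the bounds of Sec.~\ref{sec:Remainder} hold with $\tau^2$ in place of $t$. Equation~\eqref{eq:Markov} with $j=2,3$ gives $\widetilde F=F_0+\tau^4F_2+O(u^{18}\tau^6)$ with $|F_2|\le Cu^{12}$. The Laplace transform of $F_2$ is thus analytic for non-real $z,w$. It suffices to compute it at large energies, order by order in $1/z$ and $1/w$.

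In this section $\Sigma$, $\cG$, $\bG$ and $T$ denote the scalar quantities of the single-site CPA on the $d$-dimensional lattice with dispersion $\epsilon$. We put $\gamma_{zw}=\av{T_zT_w}$, $g_z=\langle\epsilon\cG_z\rangle$ and $\Pi_0=\langle v^2\cG_z\cG_w\rangle$. Expansion \eqref{eq:MS} holds for these quantities too, and its factors are centered. In Eq.~\eqref{eq:defect} we have $p^\pm=g_z$ for $P=\bG_z$, and $p^\pm=\mp i\Pi_0$ for $P=\cG_zv\cG_w$.

In the term with two operators $\cT$, the four matrices $T$ are shared between the two lines as $3+1$, $1+3$ or $2+2$. This gives $\tau^4\Pi_v$ with
\begin{equation}\label{eq:Piv}
\Pi_v=\Pi_0^2\,\gamma_{zw}\left(\gamma_{zz}g_z^2+\gamma_{ww}g_w^2-\gamma_{zw}g_zg_w\right).
\end{equation}

The terms with one $\cT$ have the form $\tr[Y\cT]=\tau^4\langle Y\Sigma^{(1)}\rangle$ to this order, with $Y$ even in $v$. Write $\gamma=\gamma_{zz}$. The centered part of $Y$ contributes $\gamma^2g^3\epsilon$ to $\Sigma^{(1)}$. In $\tr\cT$ the first and last $T$ merge into $T^2=(T^2-\gamma)+\gamma$, so that $\tr\cT=\tau^4\gamma g^4\av{T^3}+\gamma\tr[\bG^2\cT]$. Solving this linear equation we obtain
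\begin{equation}\label{eq:Sigma1}
\Sigma^{(1)}=\gamma^2g^3\epsilon+\gamma g^3\,\frac{g\av{T^3}+\gamma^2\langle\epsilon\bG^2\rangle}{1-\gamma\langle\bG^2\rangle}\ .
\end{equation}
The denominator has no zeros off the real axis, by the scalar version of the argument after Eq.~\eqref{eq:optical}. Together with Eq.~\eqref{eq:Pi-bound} we conclude that both $\Pi$ and $\widetilde\Pi$ equal
\begin{equation}\label{eq:expansion}
\Pi_0+\frac1{2d}\left[\Pi_v+\left\langle v^2\cG_z\cG_w\left(\cG_z\Sigma^{(1)}_z+\cG_w\Sigma^{(1)}_w\right)\right\rangle\right]+O\!\left(\eta^{-20}d^{-3/2}\right).
\end{equation}

The combination of three terms in Eq.~\eqref{eq:Piv} already appears in Ref.~\onlinecite{Janis01}. For $w=z$ integration by parts gives $\Pi_0=g$, so that $\Pi_v=\gamma^2g^4$. With a local self-energy, however, the bubble alone exhausts the identity $\Pi(z,z)=\tr[H_0R_z]$. A conserving theory therefore cannot combine the leading vertex correction with a local self-energy. In Eq.~\eqref{eq:expansion} the balance is restored by the first term of Eq.~\eqref{eq:Sigma1}.

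Only the last term of Eq.~\eqref{eq:Piv} is a maximally crossed diagram, and it is the only one retained in Refs.~\onlinecite{Janis10,Pokorny12}. The omission matters in the example studied in Ref.~\onlinecite{Pokorny12}, the symmetric binary alloy with $V=\pm\Delta/2$. Its CPA equation is $G=\Sigma/(\Delta^2/4-\Sigma^2)$, which gives $T=(\Delta^2/4-\Sigma^2)/V$. At the band center $\Sigma$ is imaginary, so $T$ and $g$ are real and all the vertices $\gamma$ coincide. The leading vertex correction is then
\begin{equation}\label{eq:sign}
\Delta\sigma=\frac{e^2\gamma^2g^2}{4\pi d^2}\left[\langle v^2|\cG^R|^2\rangle^2-\langle v^2(\cG^R)^2\rangle^2\right]>0\ .
\end{equation}
The crossed diagram alone gives exactly $-\Delta\sigma$, for every $\Delta>0$ and $\eta>0$. This confirms the observation of Ref.~\onlinecite{Janis01} that vertex corrections can raise the conductivity. The negative sign found in Ref.~\onlinecite{Janis10} does not extend to the complete leading order.

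Finally we test the sign of the resummed formula of Ref.~\onlinecite{Pokorny12} in $d=3$. With the off-diagonal bubble in both terms, as in its derivation, it reads
\begin{equation}\label{eq:PJ}
\sigma_{\mathrm{PJ}}=\frac{e^2}{2\pi}\sum_{\mathbf x}\left[\frac{|j_{\mathbf x}|^2}{1+B^{RA}(\mathbf 0)S^{RA}_{\mathbf x}}
-\Re\frac{j_{\mathbf x}^2}{1+B^{RR}(\mathbf 0)S^{RR}_{\mathbf x}}\right].
\end{equation}
Here $B^{ab}(\mathbf q)=\gamma^{ab}\sum_{\mathbf x\ne0}\cG^a_{\mathbf x}\cG^b_{\mathbf x}e^{i\mathbf q\cdot\mathbf x}$. The numbers $S_{\mathbf x}$ and $ij_{\mathbf x}$ are the Fourier coefficients of $B/(1-B)$ and of $(\partial\epsilon/\partial k_1)\cG^R$.

Consider an ordinary square-root edge of the CPA band. There $\zeta=z-\Sigma$ is real and lies outside the clean band, and $dz/d\zeta$ has a simple zero. At the edge the two functions $B$ coincide. Their Fourier coefficients are non-negative and sum to one, so $S_{\mathbf x}\ge0$. Moreover $1-B(\mathbf q)$ vanishes only at $\mathbf q=0$, where it behaves as $D_0\mathbf q^2$ with $D_0>0$.

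Just inside the band, with $y=\Im\zeta$ small and $\eta=0$, the CPA Ward identities\cite{Velicky69} give
\[
B^{RA}(\mathbf 0)=1,\qquad1-B^{RR}(\mathbf 0)=(1+\gamma G^2)\frac{dz}{d\zeta}=i\kappa y+O(y^2)
\]
with real $\kappa\ne0$. The integrand of $S^{RR}_{\mathbf x}-S^{RA}_{\mathbf x}$ is bounded by a multiple of $y/[\mathbf q^2(y+\mathbf q^2)]$. Rescaling $\mathbf q$ by $\sqrt y$ and using dominated convergence, we find
\[
S^{RR}_{\mathbf x}-S^{RA}_{\mathbf x}=-\frac{\sqrt{i\kappa y}}{4\pi D_0^{3/2}}+o(\sqrt y)\ .
\]
All other differences between the two terms of Eq.~\eqref{eq:PJ} are $O(y)$, and $j_{\mathbf x}$ decays exponentially. Hence
\begin{equation}
\sigma_{\mathrm{PJ}}=-\frac{e^2\sqrt{|\kappa|y/2}}{8\pi^2D_0^{3/2}}\sum_{\mathbf x}\frac{j_{\mathbf x}^2}{(1+S_{\mathbf x})^2}+o(\sqrt y)\ ,
\end{equation}
with the sum evaluated at the edge. Formula \eqref{eq:PJ} is thus negative in an interval next to every such edge. This cannot happen for Eq.~\eqref{eq:final}.

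\section{Conclusions}
\label{sec:Conclusions}

We have constructed an extension of the CPA in which the conductivity contains the exact leading correction in $1/d$ and cannot be negative. It keeps the band structure of the $d$-dimensional lattice and has no adjustable parameter. It requires a convergent iteration for two self-energies and the inversion of one $2\times2$ matrix. Causality, non-negativity at all frequencies, the $f$-sum rule and the Einstein relation hold because the equations solve a self-adjoint Hamiltonian exactly. The accuracy is established by Eq.~\eqref{eq:Pi-bound}, uniformly in the disorder.

The scheme has limits. It resolves the charge density only along the field, so the Ward identity is the longitudinal one. Its error is proved to be smaller than order $d^{-2}$ for $\eta\gg d^{-1/40}$. The bound says nothing about $\eta\to0$ at fixed $d$, and it gives no numerical guarantee in $d=3$. The scheme also does not sum the long crossed ladders that build the Cooper pole, which are of higher order in $1/d$ at fixed $\eta$. It is therefore not a theory of weak localization in $d\le2$ or of the Anderson transition. Whether the Cooper pole can be included in a solvable scheme with the same guarantees remains open.

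\end{document}
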